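\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate]{itemsep=0pt,topsep=2pt,label={(\alph*)}}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Lyn}{\mathcal{L}}
\newcommand{\Rank}{\mathit{LynRank}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\title{Ranking Lyndon Words by Factorizing in Two Ways}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that Lyndon words of length $n$ over $\sigma$ letters can be
ranked in $\Oh(n^2)$ time on the word RAM, including the cost of arithmetic on long
integers. This contains the theorem of Kociumaka, Radoszewski, and Rytter, whose bounds
are $\Oh(n^2\log\sigma)$ on the word RAM and $\Oh(n^2)$ on the unit-cost RAM.
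We count one set of words in two ways, by cutting them into Lyndon factors and by
cutting them into words of a prefix code. This expresses the rank through a few
coefficients of an explicit rational function, and each coefficient is found by
repeated halving. The proof needs no automata, no analysis of cyclic rotations,
and no fast Fourier transform.
\end{abstract}

\section{Introduction}

Let $\Sigma=\{0,\ldots,\sigma-1\}$, where $\sigma\ge2$, and order the words over
$\Sigma$ lexicographically. A non-empty word is a \emph{Lyndon word} if each of its
non-empty proper suffixes is greater than the word itself. Asking the same of its
non-trivial cyclic rotations gives an equivalent definition
\cite[Proposition~5.1.2]{Lothaire}. For instance, $001011$ is a Lyndon word, while
$001100$ is not, because of its suffix $00$. There are about $\sigma^n/n$ Lyndon words
of length $n$, far too many to find the position of one of them by listing.

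\paragraph{Problem definition and previous results.}
Write $\Lyn$ for the set of Lyndon words and $\Lyn_n$ for those of length $n$.

\begin{center}
\fbox{\begin{minipage}{0.75\textwidth}
\textbf{Problem.} Ranking Lyndon words

\smallskip
For any $w\in\Sigma^n$, find $\Rank(w)=|\{\lambda\in\Lyn_n:\lambda\le w\}|$.
\end{minipage}}
\end{center}

\begin{example}\label{ex:first}
For $\sigma=2$ we have $\Rank(001100)=5$. The words counted are
\[000001,\quad 000011,\quad 000101,\quad 000111,\quad 001011.\]
\end{example}

Polynomial-time solutions were found independently by Kociumaka, Radoszewski, and
Rytter~\cite{KRR} and by Kopparty, Kumar, and Saks~\cite{KKS}. The main theorem
of~\cite{KRR} gives $\Oh(n^2\log\sigma)$ time on the word RAM and $\Oh(n^2)$ time on the
unit-cost RAM. Sawada and Williams~\cite{SW} obtained the second bound by a more direct
dynamic program, which has recently been extended to words of bounded
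weight~\cite{GIJS}.

All these solutions count the words that have a rotation below a threshold, so they
must deal with comparisons that wrap around the end of a word. The word RAM bound
of~\cite{KRR} also takes a rearrangement of a sum of quadratically many long integers,
Newton's iteration, and FFT-based integer multiplication.

\paragraph{Model of computation.}
We keep the two models of~\cite{KRR}. On the \emph{word RAM}, each of $n$ and $\sigma$
fits in a machine word, and arithmetic on $\Oh(1)$ machine words takes constant time.
The answer may occupy $\Theta(n)$ machine words. The \emph{unit-cost RAM} charges
constant time for an arithmetic operation, whatever the length of the operands.

\paragraph{Our results.}
We solve the problem in $\Oh(n^2)$ time in both models (Theorem~\ref{thm:main}).
The main observation is that the words with no small \emph{suffix} are exactly the words
with no small \emph{Lyndon factor}. They are easy to count, and their numbers already
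determine the rank. Rotations therefore never enter the argument, and the wrap-around
analysis disappears. The resulting formula can be evaluated on the word RAM by a single
short loop.

\paragraph{Related work.}
Several ingredients are known. Our blocks are essentially the cycles through the initial
state of the automaton of~\cite{KRR}, where their generating function also appears.
Words with no small suffix are an auxiliary tool in~\cite{SW}, which also contains our
inequality for suffixes of blocks. The product formula of Lemma~\ref{lem:product} is not
claimed as new. For $u=0$ it is the classical route from Lyndon factorization to Witt's
formula for $|\Lyn_n|$. For general $u$ it is akin to Lazard elimination
\cite[Chapter~5]{Lothaire}, and it is a combinatorial form of Takahashi's formula for the
zeta function of a $\beta$-shift; see~\cite{FLP}. A conjecture of
Kagey~\cite[Conjecture~52]{Kagey} on Lyndon words with a given prefix points in the same
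direction. The halving loop is due to Bostan and Mori~\cite{BM}. Balancing its shrinking
degrees against its growing coefficients follows an idea that Kinoshita and Li~\cite{KL}
used for bivariate series. The contribution of this paper is to combine these ideas into
a direct proof of the ranking theorem. That proof relies only on the textbook facts of
Section~\ref{sec:prelim}.

\paragraph{Structure of the paper.}
After the preliminaries, Section~\ref{sec:comb} derives the formula for the rank and
Section~\ref{sec:coeff} shows how to compute its terms. Section~\ref{sec:cons} collects
consequences that are not needed for the main theorem.

\section{Preliminaries}\label{sec:prelim}

The letters of a word $v$ are $v[1],\ldots,v[|v|]$. We write $v[i,j]=v[i]\cdots v[j]$,
which is empty when $j<i$. The inequality $v<v'$ means that $v$ is a proper prefix of
$v'$ or that $v$ has the smaller letter at their first mismatch. The coefficient of $x^m$
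in a formal power series $F$ is denoted by $[x^m]F$.

We use M\"obius inversion: if $f_m=\sum_{d\mid m}g_d$ for all $m\ge 1$, then
$g_n=\sum_{d\mid n}\mu(n/d)f_d$. We also use two classical facts.

\begin{fact}[Chen, Fox, and Lyndon~\cite{CFL}; Duval~\cite{Duval}]\label{fct:cfl}
Each word $v$ has exactly one factorization $v=\lambda_1\cdots\lambda_k$ with $k\ge0$ and
Lyndon words $\lambda_1\ge\cdots\ge\lambda_k$. These \emph{Lyndon factors} of $v$ can be
found in $\Oh(|v|)$ time.
\end{fact}

\begin{fact}[Karatsuba~\cite{KO}]\label{fct:kar}
Two integers of $\Oh(2^k)$ machine words can be multiplied in $\Oh(3^k)$ time.
\end{fact}

\section{Combinatorics of Lyndon Words above a Threshold}\label{sec:comb}

We first replace the input word by a Lyndon word, which may be shorter.

\begin{lemma}\label{lem:first}
Let $u$ be the first Lyndon factor of a non-empty word $w$. A Lyndon word $\lambda$
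satisfies $\lambda\le w$ if and only if $\lambda\le u$.
\end{lemma}
\begin{proof}
One direction follows from $u\le w$. For the other, let $\lambda>u$, so that all Lyndon
factors $\lambda_1,\ldots,\lambda_k$ of $w$ are smaller than $\lambda$. We show by
downward induction that $v_i=\lambda_i\cdots\lambda_k$ is smaller than $\lambda$,
starting from the empty word $v_{k+1}$. If $\lambda_i$ is not a prefix of $\lambda$, then
their first mismatch gives $v_i<\lambda$. Otherwise $\lambda=\lambda_it$ for a non-empty
proper suffix $t$. Then $v_{i+1}<\lambda<t$, so
$v_i=\lambda_iv_{i+1}<\lambda_it=\lambda$. Thus $w=v_1<\lambda$.
\end{proof}

Now let $u$ be any Lyndon word, and let $p=|u|$. The \emph{blocks} for $u$ are
\[
u\qquad\text{and}\qquad u[1,i-1]\,c\quad\text{for }1\le i\le p,\ c\in\Sigma,\ c>u[i].
\]
By the definition of the order, every word $v\ge u$ begins with a block. No word begins
with two different blocks, since no block is a prefix of another. The number of blocks of
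length $i$ is
\[
b_i=\sigma-1-u[i]\quad(i<p),\qquad b_p=\sigma-u[p],\qquad b_i=0\quad(i>p).
\]
We define polynomials $Q$ and $P$ and integers $s_m(u)$ by
\begin{equation}\label{eq:def}
Q(x)=1-\sum_{i=1}^p b_ix^i,\qquad
P(x)=-xQ'(x)=\sum_{i=1}^p i\,b_ix^i,\qquad
s_m(u)=[x^m]\frac{P(x)}{Q(x)}.
\end{equation}

\begin{lemma}\label{lem:product}
For every Lyndon word $u$, we have
$\displaystyle\prod_{\lambda\in\Lyn,\ \lambda\ge u}\bigl(1-x^{|\lambda|}\bigr)=Q(x)$.
\end{lemma}
\begin{proof}
Call a word \emph{high} if all its non-empty suffixes are $\ge u$. A concatenation of high
words is high, because each of its non-empty suffixes begins with a non-empty suffix of
one of the parts. We compute $H(x)=\sum_{v\text{ high}}x^{|v|}$ in two ways.

\emph{By Lyndon factors.} Every Lyndon word $\lambda\ge u$ is high, as its non-empty
suffixes are $\ge\lambda$. Conversely, all Lyndon factors of a high word are $\ge u$,
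because the smallest of them is a suffix. By Fact~\ref{fct:cfl}, high words thus
correspond bijectively to finite multisets of Lyndon words $\ge u$. Hence
$H=\prod_{\lambda\ge u}(1-x^{|\lambda|})^{-1}$.

\emph{By blocks.} The block $u$ is high. So is any other block $u[1,i-1]\,c$, since
$u[j,i-1]\,c>u[j,p]\ge u$ for $1\le j\le i$. Conversely, a non-empty high word begins
with exactly one block, and removing that block leaves a high word. High words thus
correspond bijectively to finite sequences of blocks. Hence
$H=\sum_{k\ge0}\bigl(\sum_i b_ix^i\bigr)^k=1/Q$.
\end{proof}

Taking the logarithmic derivative gives the formula for the rank.

\begin{lemma}\label{lem:formula}
Let $u$ be the first Lyndon factor of $w\in\Sigma^n$. Put $\delta=1$ if $|u|=n$ and
$\delta=0$ otherwise. Then
\[
\Rank(w)=\delta+\frac1n\sum_{d\mid n}\mu(n/d)\,\bigl(\sigma^d-s_d(u)\bigr).
\]
\end{lemma}
\begin{proof}
Let $\ell_d=|\{\lambda\in\Lyn_d:\lambda\ge u\}|$. Lemma~\ref{lem:product} says that
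$Q=\prod_{d\ge1}(1-x^d)^{\ell_d}$. Therefore
\begin{equation}\label{eq:log}
\frac{-xQ'(x)}{Q(x)}=\sum_{d\ge1}\frac{d\,\ell_d\,x^d}{1-x^d},
\qquad\text{that is,}\qquad s_m(u)=\sum_{d\mid m}d\,\ell_d .
\end{equation}
M\"obius inversion gives $\ell_n=\frac1n\sum_{d\mid n}\mu(n/d)s_d(u)$. The same argument
applies to the smallest Lyndon word $0$, for which $Q=1-\sigma x$ and $s_d(0)=\sigma^d$.
It gives $|\Lyn_n|=\frac1n\sum_{d\mid n}\mu(n/d)\sigma^d$. By Lemma~\ref{lem:first},
$\Rank(w)$ is the number of $\lambda\in\Lyn_n$ with $\lambda\le u$, which is
$|\Lyn_n|-\ell_n+\delta$.
\end{proof}

\begin{example}\label{ex:second}
Let $\sigma=2$ and $w=001100$. Then $u=0011$, the blocks are $1$, $01$, $0011$, and
$Q=1-x-x^2-x^4$. A sample high word, cut first into Lyndon factors and then into blocks,
is
\[1\cdot011\cdot001101\;=\;1\cdot01\cdot1\cdot0011\cdot01.\]
The values $s_1(u),\ldots,s_6(u)$ are $1,3,4,11,16,30$. In agreement with
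Example~\ref{ex:first},
\[\Rank(w)=\tfrac16\bigl((64-30)-(8-4)-(4-3)+(2-1)\bigr)=5.\]
\end{example}

The terms of the formula are supplied by the following lemma, which is proved in
Section~\ref{sec:coeff}.

\begin{lemma}\label{lem:coeff}
Given a Lyndon word $u$ with $|u|\le n$ and an integer $1\le d\le n$, the number $s_d(u)$
can be computed in $\Oh(d^2)$ time
\begin{enumerate}
\item\label{it:unit} on the unit-cost RAM,
\item\label{it:word} on the word RAM.
\end{enumerate}
\end{lemma}

\begin{theorem}\label{thm:main}
For every $w\in\Sigma^n$, the value $\Rank(w)$ can be computed in $\Oh(n^2)$ time, both on
the word RAM and on the unit-cost RAM.
\end{theorem}
\begin{proof}
We find $u$ by Fact~\ref{fct:cfl} and evaluate the formula of Lemma~\ref{lem:formula}.
For a divisor $d$ of $n$, we obtain $s_d(u)$ by Lemma~\ref{lem:coeff} and $\sigma^d$ by
$d$ multiplications by $\sigma$, both in $\Oh(d^2)$ time. Finding $\mu(n/d)$ by trial
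division and updating the sum, which has $\Oh(n)$ machine words, take $\Oh(n)$ time. So
does the final division by $n$. The total is $\Oh(n^2)$, because
$\sum_{d\mid n}d^2\le n^2\sum_{j\ge1}j^{-2}<2n^2$.
\end{proof}

\section{Computing the Coefficients in Quadratic Time}\label{sec:coeff}

On the unit-cost RAM a one-line recurrence suffices.

\begin{proof}[Proof of Lemma~\ref{lem:coeff}\ref{it:unit}]
Comparing coefficients in $Q\cdot(P/Q)=P$ gives Newton's identities
\[s_m(u)=m\,b_m+\sum_{i=1}^{m-1}b_i\,s_{m-i}(u).\]
We apply them for $m=1,\ldots,d$.
\end{proof}

On the word RAM this recurrence gives only a cubic bound, since it makes quadratically
many operations on long numbers. We use instead the halving loop of~\cite{BM}, in which
few numbers remain by the time they become long.

\begin{proof}[Proof of Lemma~\ref{lem:coeff}\ref{it:word}]
We run the following loop, starting from $m=d$ and from the terms of degree at most $d$ of
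the polynomials $P$ and $Q$ in~\eqref{eq:def}.

\begin{center}
\fbox{\begin{minipage}{0.72\textwidth}
\textbf{Algorithm} \emph{Coefficient}$(P,Q,m)$\\[2pt]
\hspace*{1em}\textbf{while} $m>0$ \textbf{do}\\
\hspace*{2.5em}delete from $P$ and $Q$ all terms of degree greater than $m$\\
\hspace*{2.5em}compute $U_0,U_1$ such that $P(x)Q(-x)=U_0(x^2)+x\,U_1(x^2)$\\
\hspace*{2.5em}compute $V$ such that $Q(x)Q(-x)=V(x^2)$\\
\hspace*{2.5em}$(P,\,Q,\,m):=(U_{m\bmod2},\,V,\,\lfloor m/2\rfloor)$\\
\hspace*{1em}\textbf{return} $P(0)$
\end{minipage}}
\end{center}

\emph{Correctness.} The polynomial $V$ exists because $Q(x)Q(-x)$ is even, and the
condition $Q(0)=1$ is preserved. The value $[x^m](P/Q)$ is preserved as well: terms of
degree greater than $m$ do not affect it, and
\[
\frac{P(x)}{Q(x)}=\frac{P(x)Q(-x)}{Q(x)Q(-x)}
=\frac{U_0(x^2)}{V(x^2)}+x\,\frac{U_1(x^2)}{V(x^2)}.
\]
This value is $s_d(u)$ at the start and $P(0)$ at the end.

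\emph{Running time.} Let $\|F\|$ be the sum of the absolute values of the coefficients of
a polynomial $F$. We have $\|FG\|\le\|F\|\,\|G\|$, and deleting terms does not increase
the norm. Initially $\|P\|,\|Q\|\le C$ for $C=2n^2\sigma$, a number of $\Oh(1)$ machine
words. Number the iterations $k=0,\ldots,\lfloor\log_2d\rfloor$. By induction, iteration
$k$ starts with
\[m\le d/2^k\qquad\text{and}\qquad\|P\|,\|Q\|\le C^{2^k}.\]
We multiply the polynomials term by term. This takes $\Oh(d^2/4^k)$ additions and
multiplications of integers of absolute value at most $C^{2^{k+1}}$, that is, of
$\Oh(2^k)$ machine words. By Fact~\ref{fct:kar}, each operation costs $\Oh(3^k)$. The
total time is therefore
\[\Oh\Bigl(d^2\sum_{k\ge0}(3/4)^k\Bigr)=\Oh(d^2).\qedhere\]
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{example}
For $u=0011$ and $d=6$, as in Example~\ref{ex:second}, the loop computes
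\[
[x^6]\frac{x+2x^2+4x^4}{1-x-x^2-x^4}
=[x^3]\frac{3x+2x^2-6x^3}{1-3x-x^2+2x^3}
=[x^1]\frac{3-3x}{1-11x}=30.
\]
\end{example}

\section{Unranking, Decoding, and Faster Arithmetic}\label{sec:cons}

As in~\cite{KRR}, ranking can be inverted by binary search.

\begin{corollary}
Given $1\le k\le|\Lyn_n|$, the $k$-th smallest word of $\Lyn_n$ can be computed in
$\Oh(n^3\log\sigma)$ time on the word RAM.
\end{corollary}
\begin{proof}
It is the least $w\in\Sigma^n$ with $\Rank(w)\ge k$. Since $\Rank$ is non-decreasing,
$\Oh(n\log\sigma)$ applications of Theorem~\ref{thm:main} locate it.
\end{proof}

The lexicographically least de Bruijn sequence of order $n$ has length $\sigma^n$ and
consists of the Lyndon words whose lengths divide $n$, written in increasing
order~\cite{FM}. The numbers $s_n(u)$ give the positions of these words.

\begin{corollary}
In this concatenation, the Lyndon word $u$ starts at position $\sigma^n-s_n(u)+1$. The
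position can be computed in $\Oh(n^2)$ time on the word RAM.
\end{corollary}
\begin{proof}
By~\eqref{eq:log}, the total length of $u$ and all the words after it is $s_n(u)$. Now
apply Lemma~\ref{lem:coeff}.
\end{proof}

The decoding algorithm of~\cite{KRR}, which locates an arbitrary word of length $n$ in the
sequence, makes one such position query and $\Oh(n^2)$ other steps. With that reduction,
which we do not reprove, decoding also takes $\Oh(n^2)$ time on the word RAM.

Finally, if FFT-based multiplication is allowed, the same ranking algorithm becomes almost
linear. Below, $\tilde\Oh$ hides factors polylogarithmic in $n\log\sigma$.

\begin{corollary}
For $w\in\Sigma^n$, the value $\Rank(w)$ can be computed in $\tilde\Oh(n\log\sigma)$ time
on the word RAM.
\end{corollary}
\begin{proof}
Integer polynomials with $D$ coefficients of $L$ bits can be multiplied in time $DL$ times
a polylogarithm of $DL$ \cite[Chapter~8]{GG}. In iteration $k$ of the loop,
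$D=\Oh(d/2^k)$ and $L=\Oh(2^k\log(n\sigma))$. There are $\Oh(\log n)$ iterations, so
$s_d(u)$ is found in $\tilde\Oh(d\log\sigma)$ time, and so is $\sigma^d=s_d(0)$. We
tabulate $\mu$ by a sieve and add the terms in increasing order of $d$, so that the
addition for $d$ also takes $\tilde\Oh(d\log\sigma)$ time. The claim follows from
$\sum_{d\mid n}d=\Oh(n\log n)$.
\end{proof}

\section{Conclusions}

The rank of a word among the Lyndon words is determined by one polynomial $Q$, whose
coefficients are read off the letters of its first Lyndon factor. Factorizing the high
words in two ways shows that $Q$ encodes the number of Lyndon words of each length from
that factor on. Extracting the number for length $n$ takes $\Oh(n^2)$ time on the word
RAM, with no arithmetic more advanced than Karatsuba's multiplication.

\end{document}
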